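# On the Memory–Rate Tradeoff of Coded Caching with Linear Placement

Claude

*Autonomous unpublished manuscript*

**Abstract**—The shared-link caching network is considered, in which a server holds $N$ files and each of $K$ users can store $M$ files. A new scheme, built on the functional-decode-forward strategy for the multiway relay channel, is shown to achieve the rate $N/(M+1)$ for every $K$. A new converse is derived for all schemes whose cache contents are linear in the files, with no restriction on delivery. The two results determine the optimal rate under linear placement up to a factor that tends to one whenever $N$ and $K(M+1)/N$ grow. With many users, the rate is determined to within one file, and uncoded placement can require about 30% more. With many files, the corner points of the Maddah-Ali–Niesen scheme are asymptotically optimal under linear placement for every number of users.

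## I. Introduction

We consider the caching network of Maddah-Ali and Niesen [1]. Users fill their caches before their demands are known. Each user then requests one file, and the server answers all requests with one broadcast. The least worst-case broadcast rate is known when the caches hold uncoded parts of files. How much is gained by coding the cache contents is a long-standing open question.

### A. Main Results

Let $R_{\rm lin}$ be the optimal rate when the caches hold linear functions of the files. Define

$$\rho(x)\triangleq\frac{K-x}{1+x},\qquad t\triangleq\frac{KM}{N},\qquad t^+\triangleq\frac{K(M+1)}{N}.$$

The scheme in [1] has rate $\rho(t)$ for integer $t$. We prove that, for all $N$, $K$ and $M$,

$$\rho(t^+)\le R_{\rm lin}\le\frac{N}{M+1}.\tag{1}$$

The left side says that linear coding of the caches improves on the formula of [1] by at most one file of memory. The right side shows that, with many users, this extra file is essentially gained. In particular, we obtain

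1. $R_{\rm lin}\sim\min\{N/(M+1),\,(N-M)/M\}$ whenever $N\to\infty$ and $t^+\to\infty$;
2. $N/(M+1)-1\le\lim_{K\to\infty}R_{\rm lin}\le N/(M+1)$ for all $N$ and $M$;
3. $\lim_{N\to\infty}R_{\rm lin}=(K-t)/(1+t)$ for every $K$ and every integer $0\le t\le K$.

The lower bound in (1) assumes linear placement. We do not prove it for nonlinear placement.

### B. Related Work

The optimal rate under uncoded placement was found by Wan et al. [2] for $N\ge K$, and by Yu et al. [3] in general. Yu et al. [4] then showed that this rate is within a factor of $2.00884$ of the unrestricted optimum. For large $N$, they reduced the factor to $2$ and obtained the exact tradeoff for $K\le5$.

Coded placement was used to lower the rate by Chen et al. [5], Tian and Chen [6], and Gómez-Vilardebó [7]. All these schemes are linear. When $K\gg N\gg1$ and $M$ is fixed, their relative gain over uncoded placement vanishes. Converses specific to linear codes have been obtained for three users [8], [9]. We know of no earlier asymptotically tight characterization for linear placement with an arbitrary number of users.

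Our scheme takes its central idea from Ong, Kellett, and Johnson [10]. In their functional-decode-forward strategy, a relay serving $L$ users broadcasts only $L-1$ sums of neighboring messages, on a cyclically rotated schedule. Any one message then unlocks the whole chain. We let $L$ blocks of the library play the part of the messages. The cache coefficients are rotated so that every user holds a different projection of each block, and one chain serves all users at once.

Grouping blocks whose coefficients differ only on the desired links is the principle of ergodic interference alignment [11], [12]. It is also used in the repair-optimal array codes of Ye and Barg [13].

The expression $N/(M+1)$ was suggested by the work of Yao and Jafar [14] on linear computation broadcast. With $d$ data dimensions, $m$ demanded dimensions, and $m'$ dimensions of side information per user, they obtain the cost $dm/(m+m')$ for many users. Their theorem concerns a single instance whose side information and demands are drawn at random over a large field. In caching, the demands are files, and one placement must serve all $N^K$ demand vectors.

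Our converse uses three known tools: the Harder–Narasimhan filtration [15], the monotonicity of maximizers of supermodular functions [16], and a finite-field Brascamp–Lieb inequality [17], [18]. We prove the versions that we need. The new step is to show that the filtration moves very little when one user changes its demand.

### C. Organization

Section II gives the model. Section III proves the converse. Section IV recalls the known schemes and presents the new one. Section V combines the bounds, and Section VI concludes.

## II. Network Model

Write $[n]=\{1,\dots,n\}$. The files $W_1,\dots,W_N$ are independent and uniform on $\mathbb F_q^F$. Entropies are in $q$-ary units. For $0\le M\le N$, an $(M,R)$ scheme consists of the following:

1. for each user $k\in[K]$, a cache $Z_k$ of at most $MF$ symbols, which is a function of the files;
2. for each demand $d\in[N]^K$, a broadcast $X_d$ of at most $RF$ symbols, which is a function of the files;
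3. for each $k$ and $d$, a decoder that estimates $W_{d_k}$ from $(Z_k,X_d)$.

The rate $R$ is *achievable* if, for every $\epsilon>0$, there is a scheme, for some $q$ and $F$, in which every decoder has error probability at most $\epsilon$. The infimum of the achievable rates is $R^*$.

The placement is *linear* if every $Z_k$ is an $\mathbb F_q$-linear function of the $NF$ file symbols. It is *uncoded* if every $Z_k$ is a subset of these symbols. The corresponding infima are $R_{\rm lin}$ and $R_{\rm unc}$, so that $R^*\le R_{\rm lin}\le R_{\rm unc}$. In both cases the broadcasts and decoders may be arbitrary functions.

## III. A Lower Bound to the Optimal Rate

**Theorem 1.** For all $N$, $K$ and $M$,

$$R_{\rm lin}\ge\rho(t^+)=\frac{K+1}{1+K(M+1)/N}-1.\tag{2}$$

We first set up notation and two lemmas. Let $V$ be the $NF$-dimensional space of linear forms in the file symbols. We identify a subspace $U\subseteq V$ with the random vector of values of its forms. Then

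$$H(U)=\dim U,\qquad H(U\mid U')=\dim U-\dim(U\cap U').\tag{3}$$

Under linear placement, $W_j$ and $Z_k$ are subspaces of $V$. The broadcast need not be one.

**Lemma 1.** Let $G_1,\dots,G_K$ and $A\subseteq B$ be subspaces of $V$. Let $c_1,\dots,c_K\ge0$ satisfy

$$\sum_kc_k\big[\dim(G_k\cap U)-\dim(G_k\cap A)\big]\le\dim U-\dim A\tag{4}$$

for all subspaces $U$ with $A\subseteq U\subseteq B$. Then, for any function $X$ of the files,

$$\sum_kc_k\,I(X;G_k\cap B\mid G_k\cap A)\le I(X;B\mid A).\tag{5}$$

*Proof:* See Appendix B. ∎

For a demand $d$ and a real $\lambda\ge0$, define

$$G_k\triangleq Z_k+W_{d_k},\qquad f_d(U)\triangleq\sum_{k=1}^K\dim(G_k\cap U),\qquad \phi_{d,\lambda}(U)\triangleq f_d(U)-\lambda\dim U.$$

Since $(G_k\cap U)+(G_k\cap U')\subseteq G_k\cap(U+U')$, the function $\phi=\phi_{d,\lambda}$ is supermodular:

$$\phi(U+U')+\phi(U\cap U')\ge\phi(U)+\phi(U').\tag{6}$$

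The sum of two maximizers is therefore a maximizer. So $\phi_{d,\lambda}$ has a largest maximizer, which we call $U_d(\lambda)$.

**Lemma 2.**

1. If $\lambda\ge\lambda'$, then $U_d(\lambda)\subseteq U_d(\lambda')$.
2. If $d$ and $d'$ differ in at most one entry, then $U_d(\lambda+1)\subseteq U_{d'}(\lambda)$.

*Proof:* Suppose that $\phi'$ is supermodular and that $\phi'-\phi$ is nondecreasing under inclusion. Let $U$ maximize $\phi$, and let $U'$ be the largest maximizer of $\phi'$. Then

$$\phi'(U+U')-\phi'(U')\ge\phi'(U)-\phi'(U\cap U')\ge\phi(U)-\phi(U\cap U')\ge0.$$

Hence $U+U'$ maximizes $\phi'$, and so $U\subseteq U'$.

For the first claim, $\phi_{d,\lambda'}-\phi_{d,\lambda}=(\lambda-\lambda')\dim U$ is nondecreasing. For the second, let $d$ and $d'$ agree outside entry $k$, and put $G_k'=Z_k+W_{d_k'}$. Then

$$\phi_{d',\lambda}(U)-\phi_{d,\lambda+1}(U)=\dim(G_k'\cap U)+\dim(U+G_k)-\dim G_k,$$

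which is also nondecreasing. ∎

*Proof of Theorem 1:* Take a scheme with linear placement and error probability at most $\epsilon\le1/2$. By Fano's inequality,

$$H(W_{d_k}\mid X_d,Z_k)\le\delta F,\tag{7}$$

where $\delta=\epsilon+h_2(\epsilon)$ and $h_2$ is the binary entropy function.

*The filtration:* Fix $d$. We have $U_d(0)=V$, and $U_d(\lambda)=\{0\}$ for $\lambda>K$. By Lemma 2, the distinct values of $U_d(\lambda)$ form a chain

$$\{0\}=U_0\subset U_1\subset\dots\subset U_m=V,$$

and each value is taken on an interval of $\lambda$. Let $\lambda_i$ be the common endpoint of the intervals of $U_{i-1}$ and $U_i$. Let $n_i=\dim U_i-\dim U_{i-1}$.

By continuity in $\lambda$, both $U_{i-1}$ and $U_i$ maximize $\phi_{d,\lambda_i}$. Thus

$$f_d(U)-f_d(U_{i-1})\le\lambda_i(\dim U-\dim U_{i-1})\quad\text{for all }U,\tag{8}$$

$$f_d(U_i)-f_d(U_{i-1})=\lambda_in_i.\tag{9}$$

For $\lambda\notin\{\lambda_1,\dots,\lambda_m\}$, the indices $i$ with $U_i\not\subseteq U_d(\lambda)$ are exactly those with $\lambda_i<\lambda$. Summing over all $i$ gives

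$$\sum_in_i=NF,\qquad\sum_in_i\lambda_i=f_d(V)\le K(M+1)F.\tag{10}$$

*A bound for each demand:* By (8), Lemma 1 applies with $A=U_{i-1}$, $B=U_i$ and $c_k=1/\max\{\lambda_i,1\}$. We also have $1/\max\{\lambda_i,1\}=\int_1^\infty\mathbf 1\{\lambda_i<\lambda\}\lambda^{-2}\,d\lambda$. Using the chain rule in the first and last steps,

$$\begin{aligned}
RF&\ge\sum_iI(X_d;U_i\mid U_{i-1})\\
&\ge\sum_k\sum_i\frac{I(X_d;G_k\cap U_i\mid G_k\cap U_{i-1})}{\max\{\lambda_i,1\}}\\
&=\sum_k\int_1^\infty I\big(X_d;G_k\mid G_k\cap U_d(\lambda)\big)\frac{d\lambda}{\lambda^2}.
\end{aligned}\tag{11}$$

For any subspace $U$, (7) gives

$$I(X_d;G_k\mid G_k\cap U)\ge I(X_d;W_{d_k}\mid Z_k,G_k\cap U)\ge H(W_{d_k}\mid Z_k,U)-\delta F.$$

Substituting this into (11) and shifting $\lambda$ by one,

$$(R+K\delta)F\ge\sum_k\int_0^\infty H\big(W_{d_k}\mid Z_k,U_d(\lambda+1)\big)\frac{d\lambda}{(1+\lambda)^2}.\tag{12}$$

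*Averaging over demands:* Let $d$ be uniform on $[N]^K$. Fix $k$, and form $d'$ by redrawing entry $k$ independently and uniformly. Then $d'$ is uniform and independent of $d_k$. Below, entropies are evaluated for fixed demands, and $\mathbb E$ averages over the demands:

$$\begin{aligned}
\mathbb E\,H\big(W_{d_k}\mid Z_k,U_d(\lambda+1)\big)
&\overset{(a)}\ge\mathbb E\,H\big(W_{d_k}\mid Z_k,U_{d'}(\lambda)\big)\\
&\overset{(b)}=\frac1N\,\mathbb E\sum_{j=1}^NH\big(W_j\mid Z_k,U_{d'}(\lambda)\big)\\
&\overset{(c)}\ge\frac1N\,\mathbb E\,H\big(V\mid Z_k,U_d(\lambda)\big).
\end{aligned}\tag{13}$$

Here (a) is the second claim of Lemma 2, and (b) holds because $d_k$ is independent of $d'$. Step (c) uses subadditivity and the fact that $d'$ and $d$ have the same distribution.

Since $Z_k\subseteq G_k$, we have $H(V\mid Z_k,U)\ge H(V\mid U)-H(G_k\mid U)$. So, by (3) and (9), for all but finitely many $\lambda$,

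$$\begin{aligned}
\sum_kH\big(V\mid Z_k,U_d(\lambda)\big)&\ge K\big[NF-\dim U_d(\lambda)\big]-\big[f_d(V)-f_d(U_d(\lambda))\big]\\
&=\sum_{i:\lambda_i<\lambda}n_i(K-\lambda_i).
\end{aligned}\tag{14}$$

Combining (12)–(14) and integrating,

$$R+K\delta\ge\mathbb E\sum_i\frac{n_i}{NF}\cdot\frac{K-\lambda_i}{1+\lambda_i}=\mathbb E\sum_i\frac{n_i}{NF}\,\rho(\lambda_i).$$

The function $\rho$ is convex and decreasing on $[0,\infty)$. By (10) and Jensen's inequality, the right side is at least $\rho(t^+)$. Letting $\epsilon\to0$ proves (2). ∎

**Remark 1.** The proof bounds the mean of $H(X_d)$ over $d$. So (2) also holds for the average rate under uniform demands.

## IV. Upper Bounds to the Optimal Rate

### A. Existing Strategies

**Proposition 1** ([1]). For $t\in\{0,1,\dots,K\}$, uncoded placement achieves the rate $\rho(t)$. It also achieves the linear interpolation between these points.

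Write $t=n+\theta>0$, with $n\in\{0,\dots,K-1\}$ and $0\le\theta\le1$. The interpolated rate is $\frac{(K+1)(n+2-\theta)}{(n+1)(n+2)}-1$. Since $t(n+2-\theta)\le(n+1)^2$ and $(K+1)(n+1)\le K(n+2)$, it follows that

$$R_{\rm lin}\le R_{\rm unc}\le\frac Kt-1=\frac{N-M}{M}.\tag{15}$$

**Proposition 2** ([3]). For integer $t$,

$$R_{\rm unc}=\frac{\binom K{t+1}-\binom{K-\min\{K,N\}}{t+1}}{\binom Kt},$$

and $R_{\rm unc}$ is linear between these points. In particular, for $M>0$,

$$\lim_{K\to\infty}R_{\rm unc}=\frac{N-M}{M}\Big[1-\Big(1-\frac MN\Big)^N\Big].\tag{16}$$

### B. Functional Forwarding with Rotated Caches

We adapt the strategy of [10] in three ways:

1. The $L$ messages are replaced by $L$ blocks of the library, grouped after the demand is known.
2. The rotation is applied to the cache coefficients, and only at each user's requested file.
3. The chain of $L-1$ pairwise differences, which gives $M=1/(L-1)$, is extended to $b$ combinations of $L$ blocks, which gives $M=(L-b)/b$.

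A binary example with $M=1/2$ is in Appendix A.

**Theorem 2.** For all $N$, $K$ and $M$,

$$R_{\rm lin}\le\frac N{M+1}.\tag{17}$$

For rational $M$, this rate is achieved with zero error and linear delivery.

*Proof:* For $M=0$, the server sends the library. Irrational $M$ follows by approximation from below. So let $M=a/b$ with positive integers $a$ and $b$, and put $L=a+b$.

Choose a $b\times L$ matrix $\Gamma$, with columns indexed by $\mathbb Z_L$, in which any $b$ columns are linearly independent. A Vandermonde matrix will do if $q\ge L$. For $a=1$, the matrix of consecutive differences will do over any field. Choose an $a\times L$ matrix $\Delta$ such that $\binom\Gamma\Delta$ is invertible.

For $s\in\mathbb Z_L$, let $J_s=\{s,s+1,\dots,s+b-1\}\subset\mathbb Z_L$. Let $E_s$ be the unique $L\times b$ matrix whose rows outside $J_s$ are zero and for which $\Gamma E_s$ is the identity. Define the $a\times b$ matrix $C_s=\Delta E_s$.

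*Placement:* Split file $j$ into blocks $w_j(\ell)\in\mathbb F_q^b$, one for each label $\ell\in\mathbb Z_L^{K\times N}$. Thus $F=bL^{KN}$. For every $\ell$, user $k$ stores

$$z_k(\ell)=\sum_{j=1}^NC_{\ell_{kj}}\,w_j(\ell)\in\mathbb F_q^a.\tag{18}$$

The cache holds $aL^{KN}=MF$ symbols.

*Delivery:* Given $d$, let $D\in\mathbb Z_L^{K\times N}$ have ones at the positions $(k,d_k)$ and zeros elsewhere. The labels split into orbits $\{\ell+iD:i\in\mathbb Z_L\}$ of size $L$. Fix one representative $\ell$ of each orbit, and write $w_{j,i}=w_j(\ell+iD)$. For each orbit, the server broadcasts

$$x_{j,r}=\sum_{i\in\mathbb Z_L}\Gamma_{ri}\,w_{j,i},\qquad j\in[N],\ r\in[b].\tag{19}$$

An orbit contains $Lb$ symbols of each file and costs $Nb^2$ broadcast symbols. The rate is therefore $Nb/L=N/(M+1)$.

*Removing the other files:* Consider user $k$ and one orbit. Put $p=d_k$ and $s=\ell_{kp}$, and define

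$$u_i=E_{s+i}\,w_{p,i}\in\mathbb F_q^L,\qquad v_r=\sum_{i\in\mathbb Z_L}\Gamma_{ri}\,u_i.$$

Along the orbit, the coefficient of file $j\ne p$ in (18) stays equal to $C_{\ell_{kj}}$. The coefficient of file $p$ rotates through the matrices $C_{s+i}$. Hence the user can compute, for each $r$,

$$\sum_i\Gamma_{ri}\,z_k(\ell+iD)-\sum_{j\ne p}C_{\ell_{kj}}\,x_{j,r}=\sum_i\Gamma_{ri}\,C_{s+i}\,w_{p,i}=\Delta v_r.$$

It also receives $x_{p,r}=\Gamma v_r$. Since $\binom\Gamma\Delta$ is invertible, it knows $v_1,\dots,v_b$.

*Decoding the requested file:* Fix a coordinate $c\in\mathbb Z_L$. The entry $u_i[c]$ is zero unless $c\in J_{s+i}$, which holds for exactly $b$ values of $i$. So the $b$ equations

$$v_r[c]=\sum_i\Gamma_{ri}\,u_i[c],\qquad r\in[b],$$

have $b$ unknowns. Their matrix consists of $b$ columns of $\Gamma$ and is invertible. The user thus recovers every $u_i$, and then $w_{p,i}=\Gamma u_i$. Repeating this for all orbits gives $W_{d_k}$. ∎

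**Remark 2.** For $a=1$, the last step is the decoding rule of [10]. The vectors $v_r$ are the consecutive differences of $u_0,\dots,u_{L-1}$. In each coordinate, one of the $L$ entries is known to be zero, and it serves as the user's own message.

**Remark 3.** The scheme can also help when $K=N$ and $M>1$. At $M=3/2$, it has rate $2N/5$, while $R_{\rm unc}=(5N-7)/12$. The former is smaller for $N\ge36$.

## V. The Optimal Rate under Linear Placement

For $0\le M<N$, define

$$R_{\rm UB}\triangleq\min\Big\{\frac N{M+1},\ \frac{N-M}M\Big\},$$

where the second term is infinite at $M=0$.

**Theorem 3.** For all $N$, $K$ and $0\le M<N$,

$$\frac{t^+}{1+t^+}\Big(1-\frac2{\sqrt N}\Big)R_{\rm UB}\le R_{\rm lin}\le R_{\rm UB}.\tag{20}$$

Hence $R_{\rm lin}/R_{\rm UB}\to1$ along any sequence with $N\to\infty$ and $t^+\to\infty$.

*Proof:* The upper bound follows from (15) and (17). For the lower bound, put $u=M+1$ and $v=N-M$. Theorem 1 can be written as

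$$R_{\rm lin}\ge\frac{t^+}{1+t^+}\cdot\frac{v-1}{u}.$$

There are three cases.

- If $u\le\sqrt N$, then $\frac{v-1}u=\big(1-\frac uN\big)\frac N{M+1}\ge\big(1-\frac1{\sqrt N}\big)R_{\rm UB}$.
- If $u,v>\sqrt N$, then $\frac{v-1}u=\big(1-\frac1u\big)\big(1-\frac1v\big)\frac{N-M}M\ge\big(1-\frac2{\sqrt N}\big)R_{\rm UB}$.
- If $v\le\sqrt N<u$, we use the cut-set bound $M+NR^*\ge N$ of [1]. It gives $R_{\rm lin}\ge\big(1-\frac vN\big)\frac{N-M}M\ge\big(1-\frac1{\sqrt N}\big)R_{\rm UB}$. ∎

We next examine two limits in which sharper statements hold.

### A. Many Users

**Theorem 4.** For all $N$, $K$ and $M$,

$$\frac N{M+1+N/K}-1\le R_{\rm lin}\le\frac N{M+1}.\tag{21}$$

In particular, as $K\to\infty$, the scheme of Theorem 2 is within one file of the optimum under linear placement.

*Proof:* Replace $K+1$ by $K$ in the numerator of (2), and use Theorem 2. ∎

**Corollary 1.** Fix $M>0$, and let first $K$ and then $N$ tend to infinity. Then

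$$\frac{R_{\rm lin}}N\to\frac1{M+1},\qquad\frac{R_{\rm unc}}{R_{\rm lin}}\to\frac{(M+1)(1-e^{-M})}M>1.$$

*Proof:* The limits follow from (21) and (16). The inequality is equivalent to $e^M>1+M$. ∎

The ratio is about $1.26$ at $M=1$ and $1.30$ at $M=2$. Since $R^*\le R_{\rm lin}$, uncoded placement is suboptimal by a constant factor in this limit, for every fixed $M>0$.

For small caches, the new scheme is nearly optimal among all schemes.

**Corollary 2.** If $K\ge N$, then, with no restriction on placement,

$$\frac{NM}{M+1}\le N-R^*\le NM.$$

*Proof:* The left side is Theorem 2. The right side is the cut-set bound $NM+R^*\ge N$ of [1]. ∎

**Remark 4.** With many users, placement and delivery can exchange roles. Take an $(M,R)$ scheme for $N^J$ users, indexed by $e\in[N]^J$. Let $X^{(k)}$ be its broadcast when every user $e$ requests file $e_k$. In a network of $J$ users, let user $k$ cache $X^{(k)}$, and serve the demand $e$ by broadcasting $Z_e$. This is an $(R,M)$ scheme.

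Applying Theorem 1 to the exchanged scheme shows that, as $K\to\infty$, the bound $(M+1)(R+1)\ge N$ holds if *either* the placement or the delivery is linear. Applying the exchange to Proposition 2 gives a second route to the rate (17). That route uses slightly less memory, but its file size is doubly exponential in $K$.

### B. Many Files

**Theorem 5.** For every $K$, every $t\in\{0,1,\dots,K\}$, and $M=tN/K$,

$$0\le\frac{K-t}{1+t}-R_{\rm lin}\le\frac{K(K+1)}{N(1+t)^2}.$$

So the corner points of Proposition 1 are optimal under linear placement as $N\to\infty$.

*Proof:* Proposition 1 and Theorem 1 give $\rho(t+K/N)\le R_{\rm lin}\le\rho(t)$. For $x\ge t$, we have $|\rho'(x)|\le(K+1)/(1+t)^2$. ∎

The proof of Theorem 1 uses sums and intersections of subspaces, which have no counterpart for general random variables. We nevertheless expect the following.

**Conjecture 1.** For all $N$, $K$ and $M$, $R^*\ge\rho(t^+)$.

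## VI. Conclusions

We carried functional forwarding with rotation from the multiway relay channel to coded caching, and obtained the rate $N/(M+1)$ for any number of users. We also proved a converse for every linear placement and every delivery. For linear placement, the two results replace the factor-of-two gap by a factor tending to one whenever $N$ and $K(M+1)/N$ grow.

Three questions remain. The first is whether nonlinear placement can beat (2). The second is the exact rate when $K(M+1)/N$ stays bounded, outside the case of Theorem 5. The third is whether the rate (17) can be approached with much smaller files than the $bL^{KN}$ symbols used here.

## Appendix A: The Scheme for $M=1/2$

Take $a=1$, $b=2$, $L=3$ and $q=2$, with

$$\Gamma=\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix},\qquad\Delta=\begin{pmatrix}1&0&0\end{pmatrix}.$$

Then $C_0=(1,1)$, $C_1=(0,0)$ and $C_2=(1,0)$. A block $(\alpha,\beta)$ therefore enters a cached bit as $\alpha+\beta$, $0$ or $\alpha$, according to its label.

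Consider a user and an orbit with $s=0$. Let the blocks of the requested file be $(\alpha_i,\beta_i)$ for $i=0,1,2$. The broadcast contains

$$\alpha_0+\alpha_1,\quad\alpha_1+\alpha_2,\quad\beta_0+\beta_1,\quad\beta_1+\beta_2,$$

and the same four sums for every other file.

The user adds its cached bits for $i=0,1$, and for $i=1,2$, and removes the other files. This leaves $\alpha_0+\beta_0$ and $\alpha_2$. From $\alpha_2$, the first chain gives $\alpha_1$ and $\alpha_0$. Then $\beta_0$ is known, and the second chain gives $\beta_1$ and $\beta_2$. Four bits are sent for every six bits of each file, so the rate is $2N/3$.

## Appendix B: Proof of Lemma 1

We follow the critical-subspace method of [17], [18], using induction on $\dim B-\dim A$.

Indices with $G_k\cap B=G_k\cap A$ contribute nothing to (4) or (5), so we discard them. If none remain, there is nothing to prove. For a remaining index $k$, taking $U=A+(G_k\cap B)$ in (4) gives $c_k\le1$.

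The admissible vectors $c$ thus form a bounded polytope. The left side of (5) is linear in $c$, so it suffices to treat a vertex.

Suppose first that (4) is an equality for some $U$ strictly between $A$ and $B$. Then the hypothesis holds for the pair $(A,U)$. Subtracting the equality shows that it also holds for $(U,B)$. Apply the induction hypothesis to both pairs and add the results. The chain rule gives (5).

Otherwise, the only nontrivial constraints that can be active are (4) with $U=B$ and the constraints $c_k\ge0$. The vertex then has at most one nonzero coordinate, say $c_k\le1$. By (3), $H(G_k\cap B\mid A)=H(G_k\cap B\mid G_k\cap A)$. Since $G_k\cap A$ is a function of $A$,

$$I(X;G_k\cap B\mid G_k\cap A)\le I(X;G_k\cap B\mid A)\le I(X;B\mid A).$$

This proves (5). ∎
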